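# PCT, Spin and Statistics from the Locality of the Modular Group

Claude

*Autonomous unpublished manuscript*

**Abstract:** The algebraic PCT and spin-statistics theorems of Guido and Longo assume that the modular groups of all wedge algebras act as Lorentz boosts. For additive nets we replace this assumption by conditions that prescribe no geometric action. If the net is Poincaré covariant and has the split property, it suffices that the modular group of one wedge map local operators to local operators. If the net is only translation covariant, a wedge modular group that does not spread local operators instantaneously acts by boosts, and the modular conjugation of that same wedge gives a reflection symmetry of the net. The latter is a PCT theorem without Lorentz invariance.

## Introduction

This paper is concerned with the main assumption of the PCT and Spin and Statistics theorems of Guido and Longo [11]. That assumption, *modular covariance*, is the identity

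$$\Delta_W^{it}\,\mathcal F(\mathcal O)\,\Delta_W^{-it}=\mathcal F(\Lambda_W(t)\mathcal O)$$

for all wedges $W$, all regions $\mathcal O$ and all $t\in\mathbf R$. Here $\Delta_W$ is the modular operator of $\mathcal F(W)$ in the vacuum, and $\Lambda_W$ is the group of boosts preserving $W$. From it they obtain a representation $U$ of the covering of the Poincaré group, a PCT symmetry of the dual net, and the relation $\Gamma=U(2\pi)$ between the statistics operator and the rotation by $2\pi$.

Later versions rest on a geometric action of the modular conjugations [12], on commutation relations between modular groups [8], or extend the theorem to other Lie groups [16]. Modular covariance itself holds for finite-component Wightman fields [2], for conformal nets [6], and for suitable asymptotically complete theories [17, 10]. It can fail for translation covariant nets [23]. Guido and Longo proposed the split property as a possible source for it.

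One may also ask, as Borchers and Yngvason do [5], whether a wedge modular group can act locally in any way other than by boosts. The closest earlier results are two theorems of Kuckert [13]. The first assumes that the modular unitaries map double cone algebras onto algebras of regions. The second assumes wedge duality, additivity properties, and that the localization region of an observable varies continuously under the modular flow.

We work with a net $\mathcal F$ on four-dimensional Minkowski space that is additive, has normal commutation relations, and is translation covariant with positive energy. No duality, mass gap or particle structure is assumed. We consider two conditions on the modular group $\sigma_t$ of a single wedge (Definition 2.1).

*Local action.* For one double cone $\mathcal O$ and for $t$ in some interval, every operator in $\sigma_t(\mathcal F(\mathcal O))$ is localized in some bounded region. Nothing is required of the size or position of this region.

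*Continuous action.* An operator localized in a double cone stays, for small $t>0$, in any given larger double cone.

Our main result is Theorem 3.1. If $\mathcal F$ is Poincaré covariant and has the split property, then local action implies

$$\Delta_W^{it}=U(\Lambda_W(t)),\qquad \Gamma=U(2\pi),$$

and the existence of a PCT symmetry. Local action is therefore necessary and sufficient for the Bisognano–Wichmann property of such a net. Kuckert's continuity and duality assumptions are not needed.

Without Lorentz covariance or the split property we prove two further statements.

- Local action implies modular covariance and reflection symmetry up to an error of fixed size, uniform in $t$ and in the region (Theorem 2.3). An example shows that the error cannot be removed.
- Continuous action for one wedge implies exact modular covariance for that wedge, and exact symmetry under the reflection in its edge (Theorem 2.4).

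The first half of the last statement is a variant of Kuckert's second theorem. The second half strengthens the PCT theorem of [11] for additive nets in two ways: one wedge suffices, and the symmetry acts on the net itself rather than on its dual. For Wightman fields, a PCT theorem with reduced Lorentz symmetry is discussed in [1].

We do not derive local action from the split property, so the proposal of [11] is realized here only under this additional condition. We also leave open whether local action alone makes the dual of an additive Poincaré covariant net modular covariant.

Section 1 contains the main tool. If an operator is localized close enough to the edge of a wedge, then a short piece of its modular orbit, with small time translates, generates both its reflected image and any prescribed point of the orbit. The proof combines the periodicity of the continued modular group, in the spirit of [4], with a separate analyticity argument of Bernstein–Siciak type [20]. Section 2 applies this to additive nets. In Section 3 the split property shows that the modular group differs from the boosts by a group with pure point spectrum, and an analysis of null rotations shows that this group is trivial.

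## 1. A Generation Property of Operators Localized near an Edge

Let $e_0,e_1$ be the unit vectors along the first two axes and let $W=\{x:x_1>|x_0|\}$. The boost $\Lambda(t)$ multiplies $x_0\pm x_1$ by $e^{\mp2\pi t}$, and the reflection $j$ changes the signs of $x_0$ and $x_1$. Scalar products are linear in the second variable.

Let $M$ be a von Neumann algebra on $\mathcal H$ with a cyclic and separating unit vector $\Omega$ and modular objects $\Delta,J$. Let $U$ be a continuous unitary representation of $\mathbf R^4$ that fixes $\Omega$ and has spectrum in the closed forward cone $\overline V_+$. Write $\alpha_x=\operatorname{Ad}U(x)$ and $\sigma_t=\operatorname{Ad}\Delta^{it}$, and assume $\alpha_x(M)\subset M$ for $x\in\overline W$. Borchers' theorem [3] gives

$$\Delta^{it}U(x)\Delta^{-it}=U(\Lambda(t)x),\qquad JU(x)J=U(jx).\tag{1.1}$$

The function $U$ extends holomorphically, by contractions, to $\mathbf R^4+iV_+$.

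Let $\Gamma$ be a self-adjoint unitary that fixes $\Omega$, normalizes $M$ and commutes with $U$. It commutes with $\Delta$ and $J$. An operator $A$ is *homogeneous* if $\Gamma A\Gamma=\pm A$. Put

$$Z=\frac{1+i\Gamma}{1+i},\qquad \Theta=ZJ .$$

Then $Z^2=\Gamma$, $JZJ=Z^*$, and $\Theta=\Gamma JZ$ is an anti-unitary involution. In particular

$$ZAZ^*\in M'\quad\Longrightarrow\quad \Theta A\Theta\in M.\tag{1.2}$$

The operators localized within distance $r$ of the edge form the algebra

$$\mathcal C_r=\{A:\ \alpha_{re_1}(A)\in M,\ \ Z\alpha_{-re_1}(A)Z^*\in M'\}.$$

Fix a compact interval $I$ with non-empty interior and a number $\delta>0$. Let $\mathcal N(A)$ be the von Neumann algebra generated by the operators $\alpha_{\tau e_0}\sigma_t(A)$ with $t\in I$ and $|\tau|<\delta$.

**1.1 Theorem.** *For every $s\in\mathbf R$ there is $r>0$, depending only on $s$, $I$ and $\delta$, such that*

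$$\sigma_s(A)\in\mathcal N(A),\qquad \Theta A\Theta\in\mathcal N(A)$$

*for all homogeneous $A\in\mathcal C_r$.*

We first continue the modular orbit to all complex times, at the price of an energy damping.

**1.2 Lemma.** *For $A\in\mathcal C_r$ there is a holomorphic function $\Phi_A$ on the domain $\operatorname{Im}\tau>re^{2\pi|\operatorname{Re}z|}$ in $\mathbf C^2$, with values in $\mathcal H$ and bounded by $\|A\|$, such that*

$$\begin{aligned}\Phi_A(\tau,t)&=U(\tau e_0)\Delta^{it}A\Omega,\qquad t\in\mathbf R,\\ \Phi_A(\tau,-i/2)&=U(\tau e_0)JA^*\Omega,\\ \Phi_A(\tau,i/2)&=U(\tau e_0)\Gamma JA^*\Omega .\end{aligned}$$

**Proof.** On this domain both vectors $\tau e_0\pm r\Lambda(z)e_1$ have imaginary part in $V_+$. Define

$$\Phi_A(\tau,z)=\begin{cases}U(\tau e_0-r\Lambda(z)e_1)\,\Delta^{iz}\,U(re_1)A\Omega,&-\tfrac12\le\operatorname{Im}z\le0,\\ U(\tau e_0+r\Lambda(z)e_1)\,\Delta^{iz}\,U(-re_1)A\Omega,&0\le\operatorname{Im}z\le\tfrac12 .\end{cases}$$

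If $B\in M$, then $\Delta^{1/2}B\Omega=JB^*\Omega$. If $ZBZ^*\in M'$, then $\Delta^{-1/2}B\Omega=Z^*JZB^*\Omega=\Gamma JB^*\Omega$. Both expressions are therefore defined, continuous, bounded by $\|A\|$, and holomorphic in the interior.

By (1.1) they agree for real $z$, where they have the stated value. Since $\Lambda(t\pm i/2)e_1=-\Lambda(t)e_1$, (1.1) also gives

$$\Phi_A(\tau,t-i/2)=U(\tau e_0)\Delta^{it}JA^*\Omega=\Gamma\,\Phi_A(\tau,t+i/2).$$

By Morera's theorem, the rule $\Phi_A(\tau,z+i)=\Gamma\Phi_A(\tau,z)$ yields the required holomorphic function. ∎

**1.3 Lemma.** *For every $s\in\mathbf R$ there is $r>0$, depending only on $s$, $I$ and $\delta$, with the following property. If $A\in\mathcal C_r$ is homogeneous and $B$ is $\sigma_s(A)$ or $\Theta A^*\Theta$, then*

$$(\Omega,XB\Omega)=(\Omega,BX\Omega),\qquad X\in\mathcal N(A)' .$$

**Proof.** Assume $\|A\|,\|X\|\le1$. Choose $L$ so that the disc $|z|<L$ contains $I$, $s$ and $-i/2$, and put $c=e^{4\pi L}$. By the two-constants theorem [18] there is $\theta>0$ such that

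$$\sup_{|z|<L}|a(z)|\le\Big(\sup_{t\in I}|a(t)|\Big)^{\theta}\tag{1.3}$$

for every holomorphic function $a$ bounded by $1$ on $|z|<2L$. Choose $r$ so small that $\rho=cr$ satisfies

$$7\rho<\delta,\qquad (2\rho/\delta)^\theta\le\tfrac15 .$$

For $|z|<2L$ consider

$$f(\tau,z)=(X^*\Omega,\Phi_A(\tau,z)),\qquad g(\tau,z)=(\Phi_{A^*}(\bar\tau,\bar z),X\Omega).$$

These functions are holomorphic and bounded by $1$ for $\operatorname{Im}\tau>\rho$ and for $\operatorname{Im}\tau<-\rho$, respectively. If $z$ is real or $z=-i/2$, Lemma 1.2 shows that they extend to the whole upper and lower half-planes. These extensions are bounded by $1$ and continuous up to the real axis.

For $t\in I$ the boundary values agree on $(-\delta,\delta)$, because $X$ commutes with $\alpha_{\tau e_0}\sigma_t(A)$. Hence $f(\cdot,t)$ and $g(\cdot,t)$ join to a single holomorphic function, bounded by $1$, on $|\tau|<\delta$.

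Let $a_n(z)$ be the Taylor coefficients of $f(\cdot,z)$ at $\tau_0=2i\rho$. Cauchy's estimates give

$$|a_n(z)|\le\rho^{-n}\quad(|z|<2L),\qquad |a_n(t)|\le(\delta/2)^{-n}\quad(t\in I).$$

Applying (1.3) to $\rho^na_n$ we obtain $|a_n(z)|\le(5\rho)^{-n}$ for $|z|<L$. Thus

$$F(\tau,z)=\sum_n a_n(z)(\tau-\tau_0)^n$$

is holomorphic for $|\tau-\tau_0|<5\rho$ and $|z|<L$. This disc in $\tau$ lies inside $|\tau|<\delta$, contains $0$, and meets the half-plane $\operatorname{Im}\tau<-\rho$.

We have $F=f$ where $\operatorname{Im}\tau>\rho$. Where $\operatorname{Im}\tau<-\rho$ we have $F=g$ for $z\in I$, and hence for all $|z|<L$. For $z=s$ and $z=-i/2$ both identities continue to the real axis, so $f(0,z)=g(0,z)$.

For $z=s$ this is the assertion for $\sigma_s(A)$. For $z=-i/2$ it reads

$$(X^*\Omega,JA^*\Omega)=(\Gamma JA\Omega,X\Omega).$$

With $B=\Theta A^*\Theta$, this is $(X^*\Omega,Z^*B\Omega)=(ZB^*\Omega,X\Omega)$. As $B$ is homogeneous, $Z$ multiplies $B\Omega$ and $B^*\Omega$ by the same phase, which cancels. ∎

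**Proof of Theorem 1.1.** Let $r$ and $B$ be as in Lemma 1.3. By (1.1) and (1.2), both $B$ and $\mathcal N(A)$ lie in $M_b=\alpha_{-be_1}(M)$ for large $b$. If $X\in\mathcal N(A)'$ and $C\in M_b'$, then $C^*X\in\mathcal N(A)'$, and so

$$(C\Omega,[X,B]\Omega)=(\Omega,[C^*X,B]\Omega)=0 .$$

Since $M_b'\Omega$ is dense, $XB\Omega=BX\Omega$ for all $X\in\mathcal N(A)'$. For $X,Y\in\mathcal N(A)'$ it follows that

$$XBY\Omega=XYB\Omega=BXY\Omega .$$

The vectors $Y\Omega$ are dense, hence $B\in\mathcal N(A)''=\mathcal N(A)$. ∎

## 2. PCT from a Single Wedge

Let $\mathcal O\to\mathcal F(\mathcal O)$ be an isotonous family of von Neumann algebras on $\mathcal H$, indexed by the open subsets of Minkowski space. From now on we assume:

(1) *Additivity*: $\mathcal F(\bigcup_i\mathcal O_i)$ is generated by the algebras $\mathcal F(\mathcal O_i)$.

(2) *Translation covariance*: a continuous unitary representation $U$ of $\mathbf R^4$, with spectrum in $\overline V_+$, acts covariantly on $\mathcal F$. It fixes a unit vector $\Omega$ that is cyclic for $\mathcal F(\mathbf R^4)$.

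(3) *Normal commutation relations*: a self-adjoint unitary $\Gamma$ fixes $\Omega$, commutes with $U$ and normalizes every $\mathcal F(\mathcal O)$. Space-like separated homogeneous operators anticommute if both are odd, and commute otherwise.

By the Reeh–Schlieder theorem, $\Omega$ is cyclic for every non-empty open region. Property (3) gives $Z\mathcal F(\mathcal O)Z^*\subset\mathcal F(\mathcal O')'$.

Any wedge becomes $W$ in suitable coordinates, and Section 1 applies to $M=\mathcal F(W)$. The double cones $\mathcal O_r=\{x:|x_0|+|\vec x|<r\}$ satisfy $\mathcal F(\mathcal O_r)\subset\mathcal C_r$.

We shall use the following results of Guido and Longo [11, Propositions 2.4 and 2.5, Theorem 2.11]. Suppose modular covariance holds for all wedges. Then the $\Delta_W^{it}$ are the boosts of a positive energy representation $U$ of the covering Poincaré group, this representation acts covariantly, and $\Gamma=U(2\pi)$. Moreover, the proof of their Proposition 2.5 shows that modular covariance for a single wedge $W$ implies twisted duality, $Z\mathcal F(W')Z^*=\mathcal F(W)'$.

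**2.1 Definition.** *The modular group of $W$ acts locally if there are a double cone $\mathcal O$ and a non-trivial interval $I_0$ such that every $\sigma_t(A)$, with $A\in\mathcal F(\mathcal O)$ and $t\in I_0$, belongs to the algebra of some bounded region.*

*It acts continuously if, for all double cones $\mathcal O,\widetilde{\mathcal O}$ with $\overline{\mathcal O}\subset\widetilde{\mathcal O}$ and every $A\in\mathcal F(\mathcal O)$, one has $\sigma_t(A)\in\mathcal F(\widetilde{\mathcal O})$ for all sufficiently small $t>0$.*

Modular covariance for $W$ implies both conditions.

**2.2 Lemma.** *If the action is local, there are $R,r_0>0$ and a non-trivial compact interval $I$ such that*

$$\sigma_t(\mathcal F(\mathcal O_{r_0}))\subset\mathcal F(\mathcal O_{R/2}),\qquad t\in I.\tag{2.1}$$

*If the action is continuous, such $r_0$ and $I$ exist for every $R>0$.*

**Proof.** By (1.1) we may translate and shrink the double cone of Definition 2.1 to some $\mathcal O_{r_0}$. For fixed $t\in I_0$, the norm closed subspaces $\{A:\sigma_t(A)\in\mathcal F(\mathcal O_n)\}$ cover $\mathcal F(\mathcal O_{r_0})$. By Baire's theorem one of them is the whole algebra. The closed sets

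$$\{t:\ \sigma_t(\mathcal F(\mathcal O_{r_0}))\subset\mathcal F(\mathcal O_n)\}$$

therefore cover $I_0$, and by Baire's theorem again one of them contains an interval.

For a continuous action take $r_0=R/4$. Apply Baire's theorem to the closed subspaces of those $A\in\mathcal F(\mathcal O_{r_0})$ for which $\sigma_t(A)\in\mathcal F(\mathcal O_{R/2})$ whenever $0\le t\le1/n$. ∎

**2.3 Theorem.** *If the modular group of $W$ acts locally, there is $R>0$ such that, for all open regions $\mathcal O$ and all $s\in\mathbf R$,*

$$\sigma_s(\mathcal F(\mathcal O))\subset\mathcal F(\Lambda(s)\mathcal O+\mathcal O_R),\qquad \Theta\mathcal F(\mathcal O)\Theta\subset\mathcal F(j\mathcal O+\mathcal O_R).\tag{2.2}$$

*Any $R$ satisfying (2.1) has this property.*

**Proof.** Take $I$ from (2.1) and $\delta=R/2$. Then $\mathcal N(A)\subset\mathcal F(\mathcal O_R)$ for $A\in\mathcal F(\mathcal O_{r_0})$. Given $s$, Theorem 1.1 shows that $\sigma_s$ and $\operatorname{Ad}\Theta$ map $\mathcal F(\mathcal O_r)$ into $\mathcal F(\mathcal O_R)$ for all sufficiently small $r$.

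By (1.1), they map $\mathcal F(x+\mathcal O_r)$ into $\mathcal F(\Lambda(s)x+\mathcal O_R)$ and $\mathcal F(jx+\mathcal O_R)$, respectively. The region $\mathcal O$ is a union of such double cones $x+\mathcal O_r$, so additivity gives (2.2). ∎

The radius $r$ in this proof tends to zero as $|s|$ grows. Because of additivity, this does not affect $R$.

**2.4 Theorem** (PCT). *If the modular group of $W$ acts continuously, then for all open regions $\mathcal O$ and all $t\in\mathbf R$*

$$\sigma_t(\mathcal F(\mathcal O))=\mathcal F(\Lambda(t)\mathcal O),\qquad \Theta\mathcal F(\mathcal O)\Theta=\mathcal F(j\mathcal O).$$

*In particular, modular covariance for one wedge implies that the reflection in its edge is a symmetry of $\mathcal F$.*

**Proof.** By Lemma 2.2, (2.2) holds for every $R>0$. Fix $t$. For $x\in\mathcal O$ and small $R$, the double cone $\mathcal B=x+\mathcal O_R$ satisfies

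$$\mathcal B\subset\mathcal O,\qquad \Lambda(t)\mathcal B+\mathcal O_R\subset\Lambda(t)\mathcal O,\qquad j\mathcal B+\mathcal O_R\subset j\mathcal O .$$

These double cones cover $\mathcal O$, so both left hand sides are contained in the corresponding right hand sides. Equality follows from $\sigma_{-t}=\sigma_t^{-1}$ and $\Theta^2=1$. ∎

**2.5 Corollary.** *Suppose the modular groups of the three wedges $W_k=\{x_k>|x_0|\}$ act continuously. Then the modular groups generate a covariant representation $U$ of the covering Poincaré group, $\Gamma=U(2\pi)$, and there is a vacuum-preserving anti-unitary that maps every $\mathcal F(\mathcal O)$ onto $\mathcal F(-\mathcal O)$.*

**Proof.** By Theorem 2.4, products of the three modular groups and of translations implement all proper orthochronous Poincaré transformations. They fix $\Omega$, so they conjugate the modular group of $W_1$ into that of any other wedge. Modular covariance thus holds for all wedges, and the results quoted from [11] apply. The anti-unitary is the product of $\Theta$ with the rotation by $\pi$ about the $x_1$-axis. ∎

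**2.6 Remark.** The following examples delimit these results. In each of them $\mathcal F_0$ is the net of a massive free scalar field $\varphi$.

(a) *Theorem 2.4 covers nets outside the scope of [11].* As in [23], let $\mathcal F(\mathcal O)$ be generated by the operators $e^{i\varphi(f-\partial_2f)}$ with $\operatorname{supp}f\subset\mathcal O$. This subnet is additive, cyclic and covariant under the boosts of $W_1$. Takesaki's theorem [22] gives $\mathcal F(W_1)=\mathcal F_0(W_1)$, so modular covariance holds for $W_1$.

Now take a Weyl operator whose Cauchy data equal $(e^{-x_2}u(x_1,x_3),0)$ for $x_2>0$, with $u\ne0$ a test function. It commutes with $\mathcal F(W_2)$ but not with $\mathcal F_0(W_2)$. Duality, and with it modular covariance, fails for $W_2$.

(b) *The error in Theorem 2.3 cannot be removed.* Let $\varphi$ have the real space $L^2[0,1]$ as internal index space, and let $(Vf)(x,s)=\int_0^sf(x,s')\,ds'$. Let $\mathcal F(\mathcal O)$ be generated by the operators $e^{i\varphi(f+V\partial_1f)}$ with $\operatorname{supp}f\subset\mathcal O$. The equation $f+V\partial_1f=g$ is solved by

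$$f(x,s)=g(x,s)-\int_0^s\partial_1g\big(x-(s-s')e_1,s'\big)\,ds' .$$

Hence $\mathcal F(\mathcal O)\subset\mathcal F_0(\mathcal O)\subset\mathcal F(\mathcal O+[0,1]e_1)$. So $\mathcal F$ satisfies (1)–(3), $\mathcal F(W)=\mathcal F_0(W)$, and the modular group of $W$ acts locally.

Let $k(\vec x,s)=h(x_1-s)u(x_2,x_3)$, where $h,u$ are non-zero test functions and $\operatorname{supp}h\subset(-1,0)$. Then $(1-V^*\partial_1)k=h(x_1-1)u$, which vanishes for $x_1<0$. The Weyl operator with Cauchy data $(k,0)$ commutes with $\mathcal F(W')$ but not with $\mathcal F_0(W')$. Duality and modular covariance therefore fail for $W$.

(c) *Additivity is needed in Theorem 2.4.* Put $\mathcal F(\mathcal O)=\mathcal F_0(\{x:x+\overline{\mathcal O}_1\subset\mathcal O\})$. Then $\mathcal F(W)=\mathcal F_0(W+e_1)$, whose modular group acts continuously. Duality fails, since $\mathcal F(W')=\mathcal F_0(W'-e_1)$.

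## 3. PCT, Spin and Statistics for Nets with the Split Property

In addition to (1)–(3) we now assume:

(4) *Poincaré covariance*: $U$ extends to a continuous unitary representation of the covering Poincaré group that acts covariantly, fixes $\Omega$ and commutes with $\Gamma$.

(5) *Split property*: for every double cone $\mathcal O$ there are a double cone $\widehat{\mathcal O}$ and a type I factor $\mathcal N$ with $\mathcal F(\mathcal O)\subset\mathcal N\subset\mathcal F(\widehat{\mathcal O})$.

This is the weak, or distal, form of the split property [9]. We denote the one-parameter lift of $\Lambda$ to the covering group by the same symbol.

**3.1 Theorem** (PCT, Spin and Statistics). *Let $\mathcal F$ satisfy (1)–(5). The following are equivalent:*

*(i) the modular group of one wedge acts locally;*

*(ii) $\Delta_W^{it}=U(\Lambda_W(t))$ for all wedges $W$ and all $t\in\mathbf R$.*

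*If they hold, then twisted wedge duality holds, a vacuum-preserving anti-unitary maps every $\mathcal F(\mathcal O)$ onto $\mathcal F(-\mathcal O)$, and*

$$\Gamma=U(2\pi).$$

Clearly (ii) implies (i). For the rest of the proof we assume (i) for the wedge $W$ of Section 1, and put $M=\mathcal F(W)$.

The boosts $U(\Lambda(t))$ fix $\Omega$ and normalize $M$, so they commute with $\Delta$ and $J$. Hence

$$D(t)=\Delta^{it}\,U(\Lambda(-t))$$

is a one-parameter group. It fixes $\Omega$, normalizes $M$, and commutes with $\Delta$, $J$, $\Gamma$ and the boosts. By (1.1) it commutes with the translations. Theorem 2.3 gives

$$D(t)\mathcal F(\mathcal O)D(t)^*\subset\mathcal F(\mathcal O+\mathcal O_R),\qquad t\in\mathbf R.\tag{3.1}$$

The uniformity in $t$ allows us to use the compactness that comes with the split property, cf. [9, 7].

**3.2 Lemma.** *The group $D$ has pure point spectrum, $D(t)=\sum_\nu e^{i\nu t}E_\nu$. For every double cone $\mathcal O$,*

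$$E_\nu\,\mathcal F(\mathcal O)\Omega\subset\mathcal F(\mathcal O+\mathcal O_R)\Omega .\tag{3.2}$$

**Proof.** Inclusion (3.2) follows from (3.1) and the mean ergodic theorem, by taking a weak limit point of the averages of $e^{-i\nu t}D(t)AD(t)^*$. For the first assertion it suffices to show that the orbit $D(t)A\Omega$ is relatively compact for each homogeneous $A\in\mathcal F(\mathcal O)$.

Let $t_k$ be a real sequence. By (3.1) and weak compactness, a subsequence of $D(t_k)A\Omega$ converges weakly to $B\Omega$, with $B\in\mathcal F(\mathcal O+\mathcal O_R)$. The operators $B_k=D(t_k)AD(t_k)^*-B$ are uniformly bounded and have the parity of $A$. They tend weakly to zero, because $\Omega$ is separating.

Choose a type I factor with $\mathcal F(\mathcal O+\mathcal O_R)\subset\mathcal N\subset\mathcal F(\widehat{\mathcal O})$. For $x$ in a non-empty open set of large space-like vectors, $Y_k=Z\alpha_x(B_k)Z^*$ lies in $\mathcal N'$. In the tensor decomposition of $\mathcal H$ defined by $\mathcal N$, approximate $\Omega$ by finite sums of product vectors. This shows that $(\Omega,B_k^*Y_k\Omega)\to0$, that is,

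$$h_k(x)=(B_k\Omega,U(x)B_k\Omega)\longrightarrow0$$

on this open set.

The $h_k$ are Fourier transforms of positive measures on $\overline V_+$. These measures are tight, since $B_k\Omega=D(t_k)A\Omega-B\Omega$ and $D$ commutes with the translations. The Fourier transform of any limit measure vanishes on an open set and extends holomorphically to the forward tube, so it is zero. Thus $\|B_k\Omega\|^2=h_k(0)\to0$. ∎

The adjoint action of the boosts on the Lorentz Lie algebra has an expanding and a contracting subspace. They consist of generators of null rotations, and together they generate the Lorentz Lie algebra. Let $n(y)$ be the one-parameter subgroup generated by an element of either subspace, and write $U(n(y))=e^{iyG}$. Put

$$N_+(y)=e^{iyG},\qquad N_-(y)=Je^{iyG}J=\Theta e^{iyG}\Theta .$$

Both groups fix $\Omega$, and for a fixed $\kappa=\pm1$ they satisfy

$$U(\Lambda(t))^*N_\pm(y)\,U(\Lambda(t))=N_\pm(e^{2\pi\kappa t}y).\tag{3.3}$$

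Null rotations are used in connection with the Bisognano–Wichmann property in [19]. That localization forces integer weights for the modular group is, in a Lie group setting, the theme of [15].

Fix a double cone $\mathcal O$ so deep inside $W$ that $\mathcal B=\mathcal O+\mathcal O_R$ has closure in $W$ and $j\mathcal B+\mathcal O_R$ has closure in $W'$. There is $y_0>0$ such that $n(y)$ keeps these sets in $W$ and $W'$, respectively, for $|y|<y_0$. Then

$$N_\pm(y)\,\mathcal F(\mathcal B)\,N_\pm(y)^*\subset M,\qquad |y|<y_0 .\tag{3.4}$$

For $N_+$ this is covariance. For $N_-$ it follows from the second inclusion in (2.2), covariance and (1.2).

For $\eta\in\operatorname{Dom}\Delta^{-1/2}$ put $\|\eta\|_1=\|\eta\|+\|\Delta^{-1/2}\eta\|$.

**3.3 Lemma.** *Let $A\in\mathcal F(\mathcal B)$ with $A\Omega\in E_\nu\mathcal H$, let $\eta\in E_\mu\mathcal H\cap\operatorname{Dom}\Delta^{-1/2}$, and put $\gamma=\kappa(\nu-\mu)/2\pi$. There is a holomorphic function $h$ on the disc $|y|<y_0$, bounded by $\|A\|\,\|\eta\|_1$, such that*

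$$h(\pm y)=y^{i\gamma}\,(\eta,N_\pm(y)A\Omega),\qquad 0<y<y_0 .$$

**Proof.** Put $\eta^\flat=J\Delta^{-1/2}\eta$. Then $\Delta^{-1/2}\eta^\flat=J\eta$, and

$$(\eta,X\Omega)=(X^*\Omega,\eta^\flat),\qquad X\in M.\tag{3.5}$$

Define

$$\begin{aligned}k(z)&=(\Delta^{i\bar z}\eta,\ N_+(1)\Delta^{iz}A\Omega),&&-\tfrac12\le\operatorname{Im}z\le0,\\ \tilde k(z)&=(N_+(1)\Delta^{i\bar z}A^*\Omega,\ \Delta^{iz}\eta^\flat),&&0\le\operatorname{Im}z\le\tfrac12 .\end{aligned}$$

Both functions are continuous, holomorphic in the interior, and bounded by $\|A\|\,\|\eta\|_1$.

For real $t$ put $y=e^{2\pi\kappa t}$. By (3.3),

$$S_\pm(t):=\Delta^{-it}N_\pm(1)\Delta^{it}=D(t)^*N_\pm(y)D(t).$$

Let $A_\pm(t)=S_\pm(t)AS_\pm(t)^*$. Since $\Omega$ is separating for $M$, we have $D(t)AD(t)^*=e^{i\nu t}A$. Hence (3.4) gives $A_\pm(t)\in M$ whenever $y<y_0$.

Using $S_-(t)=JS_+(t)J$, we find the boundary values

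$$\begin{aligned}k(t)&=(\eta,A_+(t)\Omega),&\tilde k(t)&=(A_+(t)^*\Omega,\eta^\flat),\\ \tilde k(t+i/2)&=(\eta,A_-(t)\Omega),&k(t-i/2)&=(A_-(t)^*\Omega,\eta^\flat).\end{aligned}$$

By (3.5) the two entries in each row agree when $y<y_0$. So $k$ and $\tilde k$ join to a bounded, single-valued holomorphic function $h$ of $e^{2\pi\kappa z}$ on the punctured disc of radius $y_0$. The singularity at the origin is removable. Finally,

$$h(\pm y)=(\eta,S_\pm(t)A\Omega)=e^{i(\nu-\mu)t}(\eta,N_\pm(y)A\Omega),$$

and $e^{i(\nu-\mu)t}=y^{i\gamma}$. ∎

For a Gaussian $f$ and $\xi\in\mathcal H$ put $\xi_f=\int f(t)\,U(\Lambda(t))\xi\,dt$.

**3.4 Lemma.** *If $\xi\in\mathcal F(\mathcal B)\Omega\cap E_\nu\mathcal H$, then $\xi_f\in\operatorname{Dom}G$ and $G\xi_f\in E_\nu\mathcal H$.*

**Proof.** Let $\eta$ and $\gamma$ be as in Lemma 3.3. Cauchy's estimates give anti-linear functionals $c_0,c_1$, continuous for $\|\cdot\|_1$, such that

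$$\big|\,y^{i\gamma}(\eta,N_\pm(y)\xi)-c_0(\eta)\mp c_1(\eta)\,y\,\big|\le C\,\|\eta\|_1\,y^2$$

for $0<y<y_0/2$. After enlarging $C$ this holds for all $y>0$.

By (3.3),

$$(\eta,N_\pm(y)U(\Lambda(t))\xi)=(U(\Lambda(-t))\eta,\ N_\pm(e^{2\pi\kappa t}y)\xi).$$

The boosts preserve $E_\mu\mathcal H$ and $\|\cdot\|_1$, and $f(t)e^{4\pi|t|}$ is integrable. We may therefore integrate the estimate against $f$. This gives constants $b_0,b_1$, the same for both signs, with

$$y^{i\gamma}(\eta,N_\pm(y)\xi_f)=b_0\pm b_1y+O(y^2),\qquad y\downarrow0 .\tag{3.6}$$

On $E_\nu\mathcal H$ we have $U(\Lambda(t))=e^{-i\nu t}\Delta^{it}$, so $\xi_f\in E_\nu\mathcal H\cap\operatorname{Dom}\Delta^{-1/2}$. Take $\eta=\xi_f$. Then $\gamma=0$, $b_0=\|\xi_f\|^2$, and

$$\|N_\pm(y)\xi_f-\xi_f\|^2=\mp2y\operatorname{Re}b_1+O(y^2).$$

This is non-negative for both signs, so $\operatorname{Re}b_1=0$. Hence $\|e^{iyG}\xi_f-\xi_f\|=O(y)$, which means that $\xi_f\in\operatorname{Dom}G$.

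Now let $\mu\ne\nu$. Then $\gamma\neq0$ and $(\eta,\xi_f)=0$, so $b_0=0$. Dividing (3.6) by $y$ shows that $y^{i\gamma}(\eta,G\xi_f)$ converges as $y\downarrow0$. This forces $(\eta,G\xi_f)=0$. Such vectors $\eta$ are total in $(1-E_\nu)\mathcal H$ by Lemma 3.2. ∎

**3.5 Proposition.** *The group $D$ commutes with the whole representation $U$.*

**Proof.** Let $\zeta\in\mathcal F(\mathcal O)\Omega\cap\operatorname{Dom}G$. By (3.3), $\zeta_f\in\operatorname{Dom}G$ and

$$G\zeta_f=\int f(t)\,e^{2\pi\kappa t}\,U(\Lambda(t))\,G\zeta\,dt .$$

By (3.2), Lemma 3.4 applies to $E_\nu\zeta$. Thus $v=E_\nu\zeta_f=(E_\nu\zeta)_f$ lies in $\operatorname{Dom}G$, and $Gv\in E_\nu\mathcal H$. It follows that

$$(E_\nu\zeta_f,G\zeta_f)=(Gv,\zeta_f)=(Gv,v)$$

is real. Letting $f$ tend to the Dirac measure, we see that $(E_\nu\zeta,G\zeta)$ is real.

Choose a double cone $\widetilde{\mathcal O}$ with closure in $\mathcal O$, and $y_1>0$ such that $n(y)\widetilde{\mathcal O}\subset\mathcal O$ for $|y|<y_1$. The subspace $\mathcal F(\widetilde{\mathcal O})\Omega\cap\operatorname{Dom}G$ is dense. Indeed, one may smear the operators of a smaller double cone along $n(y)$ and use the Reeh–Schlieder property. For $\zeta$ in this subspace and $|y|<y_1$, the preceding paragraph applies to $e^{iyG}\zeta$ and gives

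$$\frac d{dy}\|E_\nu e^{iyG}\zeta\|^2=2\operatorname{Re}\big(i\,(E_\nu e^{iyG}\zeta,\ Ge^{iyG}\zeta)\big)=0 .$$

Hence $E_\nu$ commutes with $e^{iyG}$. These null rotations generate the covering Lorentz group, and $D$ already commutes with the translations. ∎

**Proof of Theorem 3.1.** The remaining step is an argument of Morinelli [14, Section 3]. Conjugating $D(t)$ by a rotation that maps $W$ to $W'$, Proposition 3.5 gives

$$D(t)=\Delta_{W'}^{it}\,U(\Lambda(t)).$$

Thus $D(t)$ normalizes $\mathcal F(W')$, and so does $\Delta^{it}=D(t)U(\Lambda(t))$. The subalgebra $Z\mathcal F(W')Z^*$ of $M'$ is then invariant under the modular group and has $\Omega$ as a cyclic vector. By Takesaki's theorem [22] it equals $M'$.

This is twisted duality, and it implies $\Delta_{W'}=\Delta^{-1}$. The displayed formula becomes $D(t)=D(-t)$, so $D(t)=1$ for all $t$. By covariance, (ii) holds for every wedge.

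The net is now modular covariant. The representation constructed in [11] agrees with $U$ on the boosts of all wedges, and these generate the covering Poincaré group. Hence the two representations coincide, and $\Gamma=U(2\pi)$. The PCT symmetry of $\mathcal F$ is given by Corollary 2.5. ∎

**3.6 Corollary** (Spin and Statistics for sectors). *Let $\mathcal A$ be an irreducible net of observables on a separable Hilbert space, satisfying (1)–(3) with $\Gamma=1$. Assume either that the modular groups of $W_1,W_2,W_3$ act continuously, or that (4) and (5) hold and the modular group of one wedge acts locally. Let $\rho$ be an irreducible, Poincaré covariant morphism with finite statistics, localized in a space-like cone, with statistical parameter $\lambda_\rho$. Then*

$$U_\rho(2\pi)=\operatorname{sign}(\lambda_\rho).$$

**Proof.** By Corollary 2.5 or Theorem 3.1 the net is modular covariant. For modular covariant nets the assertion is [11, Theorem 3.3]. ∎

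**3.7 Remark.** Assumption (5) is used only in Lemma 3.2, but it cannot be omitted. Streater's infinite-component free fields [21] generate nets that satisfy (1)–(4) and have locally acting modular groups, while $\Gamma\ne U(2\pi)$.
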